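\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Orders of numerical triviality]{Orders of numerical triviality,
transversal currents and the numerical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prescribing the speed of convergence in Eckl's condition of numerical
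triviality, we attach to every pseudo-effective class $\alpha$ on a compact
K\"ahler manifold a decreasing family of foliations $\cF_t$, $0<t\le1$. They
are bimeromorphic invariants, and whatever their singularities,
$\nu(\alpha)\le\int_0^1\codim\cF_t\,dt\le\codim\cF_1$. We characterize the
case $\nu(\alpha)=\codim\cF_1$ by the existence of a transversal positive
current. This yields a necessary and sufficient criterion for a line bundle to
be abundant.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent Let $X$ be a connected compact K\"ahler manifold of dimension $n$ with
K\"ahler form $\omega$, and let $\alpha\in H^{1,1}(X,\mathbb{R})$ be
pseudo-effective. Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP13}
measure the positivity of $\alpha$ as follows. We write $\alpha[-\eps\omega]$
for the set of closed currents $T\ge-\eps\omega$ in $\alpha$, and $T_{ac}$ for
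the absolutely continuous part of $T$.

\begin{Def}
The numerical dimension $\nu(\alpha)$ is the largest $p\le n$ with
\[ \lim_{\eps\downarrow0}\sup_T\int_X(T_{ac}+\eps\omega)^p\wedge\omega^{n-p}>0,\]
the supremum being taken over all $T\in\alpha[-\eps\omega]$ with analytic
singularities.
\end{Def}

\noindent A pseudo-effective line bundle $L$ satisfies $\kappa(L)\le\nu(L)$, and
is called abundant if equality holds. Eckl \cite{Eck05} proposed to detect the
failure of equality with foliations, that is, saturated involutive subsheaves
$\cF\subset T_X$. A test form for $\cF$ is a smooth $(n-p,n-p)$-form $u$,
compactly supported in $X-\Sing\cF$, which is annihilated by all conormal
$(p,p)$-forms. Eckl calls $\cF$ numerically trivial if, with $T$ as above,
\[ (NT)_u\qquad\qquad
   \lim_{\eps\downarrow0}\sup_T\int_X|(T_{ac}+\eps\omega)^p\wedge u|=0 \]
for all test forms and $1\le p\le n-1$. His main theorems
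\cite[Thms.~0.7, 0.8]{Eck05} say that the greatest such foliation has
codimension at least $\nu(\alpha)$, and that for an abundant line bundle it is
the Iitaka fibration. So $L$ is not abundant if its foliation has codimension
$\nu(L)$ and does not come from a fibration. He asks whether the converse holds.

\noindent However, a greatest numerically trivial foliation need not exist. On
Serre's ruled surface two regular foliations satisfy $(NT)_u$ while their union
does not, because all the mass escapes to a curve (Example~\ref{serre}). If one
simply ignores analytic subsets, the same surface violates the bound on the
codimension. The missing information is the \emph{speed} of convergence in
$(NT)_u$. Once it is recorded, one can discard analytic subsets and all the
conditions with $p\ge2$, and obtain a sharper inequality together with
converses. We use the following currents.

\begin{Def}
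A $\delta$-model of $\alpha$ consists of a modification $\mu:X'\to X$, with $X'$
a compact K\"ahler manifold, and a nef class $\beta$ such that
$\mu^*(\alpha+\delta\omega)-\beta$ is pseudo-effective. For $\eps\ge0$ and
$\delta>0$ let $\cK(\eps,\delta)$ be the set of all $\mu_*\Theta$, where
$(\mu,\beta)$ is a $\delta$-model and $\Theta$ is a closed positive current in
$\beta+\eps\mu^*\omega$.
\end{Def}

\noindent Let $\cF$ have rank $k$ and codimension $q$. A \emph{flow box} is a
coordinate polydisc $U\cong\Delta^k\times\Delta^q$ in $X-\Sing\cF$ in which the
plaques of $\cF$ are the fibers of $\pr(z,w)=w$. A \emph{cut-off at $x$} is a
flow box $U$ with a function $0\le\chi\in C_c^\infty(U)$, $\chi(x)>0$. For a
closed positive current $T=dd^c\varphi$ on $U$ put
\[ T_\chi(w)=\int\varphi(z,w)\,\Delta_z\chi(z,w)\,d\lambda(z),\qquad
   \|T\|_{\chi,s}=\Big(\int T_\chi^s\,d\lambda\Big)^{1/s}. \]
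Here $\Delta_z=\sum\partial_{z_i}\partial_{\bar z_i}$ and $\lambda$ is Lebesgue
measure. Thus $T_\chi(w)$ is the weighted mass of $T$ on the plaque over $w$,
and $\|T\|_{\chi,1}=\int T\wedge u$ for a positive test form $u$.

\begin{Def}\label{order}
Let $0<t\le1$. A foliation is \textbf{numerically trivial of order $t$} w.r.t.
$\alpha$ if at every point outside some proper analytic subset there are a
cut-off $\chi$ and an exponent $0<s\le1$ such that
\[ \lim_{\delta\downarrow0}\ \sup_{T\in\cK(\eps,\delta)}\|T\|_{\chi,s}
   =O(\eps^t)\qquad(\eps\downarrow0). \]
\end{Def}

\noindent For nef $\alpha$ one may omit $\delta$ and let $T$ run through all
closed positive currents in $\alpha+\eps\omega$. Our first result is

\begin{thm}\label{main}
For each $0<t\le1$ there is a greatest foliation $\cF_t=\cF_t(\alpha)$ which is
numerically trivial of order $t$. These foliations decrease with $t$, do not
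depend on $\omega$ and are compatible with pull back by modifications. They
satisfy
\[ \nu(\alpha)\ \le\ \int_0^1\codim\cF_t\,dt\ \le\ \codim\cF_1. \]
\end{thm}

\noindent No assumption is made on the singularities of the foliations. On
Serre's surface the three numbers are $1$, $1$ and $2$, so the integral can be
exact when the codimension is not. Next we determine when the outer terms agree.
Call a closed positive current $T$ \textbf{transversal} to $\cF$ if every point
outside some proper analytic subset has a flow box on which $T\ge\pr^*S$, where
$S$ is a $(1,1)$-form with $L^1$ coefficients, positive definite almost
everywhere, and $(\det S)^{-\sigma}$ is integrable for some $\sigma>0$.

\begin{thm}\label{equality}
Let $\cF$ be a foliation of codimension $\nu(\alpha)$. Then $\cF=\cF_1(\alpha)$
if and only if $\alpha$ contains a closed positive current transversal to $\cF$.
In this case $\cF_t=\cF$ for all $t$, and $\cF$ is also the greatest foliation
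satisfying Eckl's conditions $(NT)_u$ for $p=1$.
\end{thm}

\noindent The leaves need not be closed here, as constant semipositive forms on
tori show. When they are the fibers of a meromorphic map, we obtain the converse
that Eckl asked for:

\begin{thm}\label{abundant}
For a pseudo-effective line bundle $L$ on $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $\cF_1(c_1(L))$ has codimension $\nu(L)$ and is induced by a
meromorphic map;
\item[(ii)] $L\otimes P$ is abundant for some $P\in\Pic^0(X)$.
\end{itemize}
The foliation is then induced by the Iitaka fibration of $L\otimes P$. If
$\kappa(L)\ge0$, both conditions are equivalent to $\kappa(L)=\nu(L)$.
\end{thm}

\noindent Non-torsion elements of $\Pic^0(X)$ show that $P$ is needed in general.
For holomorphic fibrations the converse also holds with Eckl's original
definition (Prop.~\ref{fibration}). A variant of Theorem~\ref{main} bounds the
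larger numerical dimensions of Nakayama (Theorem~\ref{variant}).

\noindent The work following \cite{Eck05} has concentrated on fibrations of
projective varieties. Lehmann constructed Eckl's pseudo-effective reduction
algebraically \cite{Leh11a}, and proved descent theorems for divisors that are
numerically trivial on general fibers \cite{Leh11b}. Extending \cite{Kaw85}, he
and Choi--Park \cite{CP21} characterized abundant divisors by the descent of
their positive part to that of a big divisor. The last step in the proof of
Theorem~\ref{abundant} is a K\"ahler version of these arguments. The ``if'' part
of Theorem~\ref{equality} develops the idea of Eckl's Transversality Lemma. The
combination of Yau's theorem with convolution in the ``only if'' part comes from
\cite{Dem93,Bou02}.

\section{Positive Currents along Singular Foliations}

\noindent This section is local. All currents have bidegree $(1,1)$, and $C$, $c$
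denote positive constants which may change from line to line. For
$T=dd^c\varphi$ and holomorphic vector fields $v,v'$ put
$T(v,\bar v')=v\bar v'\varphi$. A closed positive current $T$ is
\emph{invariant} on an open subset of $X-\Sing\cF$ if $T(v,\bar v)=0$ there for
all local sections $v$ of $\cF$. By positivity all coefficients of $T$ with an
index $z_i$ or $\bar z_i$ then vanish, and by closedness $T=\pr^*S$ locally.

\begin{lem}\label{plaque}
Let $(U,\chi)$ be a cut-off at $x$, let $0<s\le1$, and let $T=dd^c\varphi$ be
closed and positive on $U$. The following hold with constants independent
of $T$.
\begin{itemize}
\item[(a)] $T_\chi$ is nonnegative, independent of $\varphi$ and additive in
$T$. It vanishes a.e. iff $T$ is invariant on $\{\chi>0\}$. If $T$ has $L^1$
coefficients, then
\[ T_\chi(w)=\int\chi\,\Delta_z\varphi\,d\lambda(z)\ \text{ a.e.},\qquad
   \int_U\chi\,(\Delta_z\varphi)^s\,d\lambda\le C\|T\|_{\chi,s}^s. \]
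\item[(b)] $\|T_\chi\|_{L^2}$ is at most $C$ times the mass of $T$ on $U$. If
closed positive currents $T_j$ converge weakly to $T$, then
$(T_j)_\chi\to T_\chi$ in $L^1$, hence $\|T_j\|_{\chi,s}\to\|T\|_{\chi,s}$.
\item[(c)] In any other flow box around $x$, every cut-off $\chi'$ supported
close enough to $x$ satisfies $\|T\|_{\chi',s}\le C\|T\|_{\chi,s}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For almost every $w$ the function $\varphi(\cdot,w)$ is plurisubharmonic,
and $T_\chi(w)$ is the integral of $\chi(\cdot,w)$ against its Laplacian.
Testing with functions of $w$ shows that $T_\chi\,d\lambda$ is the direct image
of the measure $\chi\Delta_z\varphi$. This gives everything except the
inequality, which is H\"older's inequality on each plaque.

(b) Let $\psi$ be the Newton potential of the trace measure of $T$, restricted to
a slightly smaller polydisc. There $T-dd^c\psi$ is closed and has harmonic
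coefficients, so on compact subsets it is bounded with its derivatives in terms
of the mass of $T$. Hence on a polydisc containing the support of $\chi$, the
current $T$ has a potential whose $L^1$-norm is at most $C$ times this mass. A
family of plurisubharmonic functions bounded in $L^1_{loc}$ is relatively
compact in $L^2_{loc}$ \cite[Thms.~3.2.12, 4.1.8]{Hor94}. Both claims now follow
from the formula defining $T_\chi$.

(c) Near $x$ the two transversal coordinates differ by a biholomorphism. On each
plaque near $x$ the two traces of $T$ are comparable, uniformly in the plaque,
and $\chi'\le C\chi$.
\end{proof}

\noindent As in \cite{Eck05}, the union $\cH=\cF\sqcup\cG$ is the smallest
foliation containing $\cF$ and $\cG$. Iterated brackets of length at most $j$ of
their sections generate a coherent sheaf $\cH_j$. If its rank is maximal, its
saturation is involutive, hence equal to $\cH$. So there is a proper analytic
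subset $Z$ outside which the three foliations are regular and $\cH=\cH_j$.

\begin{prop}\label{union}
Let $x\notin Z$, and let $\chi_1,\chi_2$ be cut-offs at $x$ for $\cF,\cG$. There
is a cut-off $\chi$ at $x$ for $\cF\sqcup\cG$ such that for $0<s\le1$ and all
closed positive currents $T$ on $X$,
\[ \|T\|_{\chi,s}\le C_s\big(\|T\|_{\chi_1,s}+\|T\|_{\chi_2,s}\big). \]
\end{prop}

\noindent The first step of the proof is an integration by parts in the spirit of
\cite{Dem02}. The last is the usual absorption argument for lowering the
exponent in a mean value inequality.

\begin{proof}
Choose coordinates $(\xi,y)$ centered at $x$ in which the plaques of $\cH$ are
the level sets of $y$. Since $\cF\subset\cH$, there is a small flow box for
$\cF$ with coordinates $(z,z',y)$ and plaques $\{(z',y)=\mathrm{const}\}$, and
likewise for $\cG$. By Lemma~\ref{plaque}(c) we may assume that $\chi_1,\chi_2$
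belong to these boxes. By convolution and Lemma~\ref{plaque}(b) we may assume
that $T=dd^c\varphi$ is smooth on them. After rescaling $(\xi,y)$, both $\chi_i$
are positive on $\{|\xi|\le1,|y|\le1\}$, and on this set $\cH$ is spanned by
finitely many iterated brackets of sections of $\cF$ and $\cG$.

Fix $y$ with $|y|\le1$ and work on the corresponding plaque of $\cH$. The
constants $C,c,\ell$ below depend neither on $y$ nor on $T$. Put
\[ B_r=\{|\xi|<r\},\qquad m(r)=\int_{B_r}\Delta_\xi\varphi\,d\lambda,\qquad
   A=\sum_{i=1}^2\|T_{\chi_i}(\cdot,y)\|_{L^s}. \]
Let $g_1=\Delta_z\varphi$, and let $g_2$ be the corresponding function
for $\cG$.

\emph{Step 1.} Holomorphic vector fields commute with antiholomorphic ones. So
for $v''=[v,v']$ we have
\[ T(v'',\bar v'')=v\bar v\,T(v',\bar v')+v'\bar v'\,T(v,\bar v)
   -2\operatorname{Re}\big(v\bar v'\,T(v',\bar v)\big). \]
Let $v,v'$ be tangent to $\cH$. Integrate this identity against a nonnegative
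function equal to $1$ on $B_r$, supported in $B_{r+d}$ and of $C^2$-norm
$O(d^{-2})$. Two integrations by parts and the Cauchy--Schwarz inequality give
\[ \int_{B_r}T(v'',\bar v'')\le
   Cd^{-2}\int_{B_{r+d}}\big(T(v,\bar v)+T(v',\bar v')\big). \]
Applying this a bounded number of times, we get
\begin{equation}\label{step1}
 m(r)\le Cd^{-\ell}\int_{B_{r+d}}(g_1+g_2),\qquad r+d\le1.
\end{equation}

\emph{Step 2.} Let $r+2d\le1$. Cover $B_{r+d}$ by at most $Cd^{-2n}$ polydiscs
$Q=Q'\times Q''$ of radius $cd$ in the coordinates $(z,z')$, whose doubles $2Q$
lie in $B_{r+2d}$. For $z'\in Q''$ let $b(z')=\int_{Q'}g_1\,d\lambda(z)$. Then
$b\le CT_{\chi_1}(\cdot,y)$. Lemma~\ref{plaque}(b), applied to $T|_{2Q}$ after
rescaling to unit size, gives $\|b\|_{L^2}\le Cd^{-\ell}m(r+2d)$. With
$\theta=s/(2-s)$, H\"older's inequality yields
\[ \int_Qg_1\le C\|b\|_{L^s}^\theta\|b\|_{L^2}^{1-\theta}
   \le Cd^{-\ell}A^\theta m(r+2d)^{1-\theta}. \]
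The same argument applies to $g_2$. Summing over the polydiscs, using
\eqref{step1} and enlarging $\ell$, we find
\begin{equation}\label{step2}
 m(r)\le Cd^{-\ell}A^\theta m(r+2d)^{1-\theta}.
\end{equation}

\emph{Step 3.} The number $M=\sup_{0<r<1}(1-r)^{\ell/\theta}m(r)$ is finite.
Taking $d=(1-r)/4$ in \eqref{step2} gives $M\le CA^\theta M^{1-\theta}$. Hence
$m(1/2)\le CA$. Let $\chi\le1$ be a cut-off at $x$ supported in
$\{|\xi|<1/2,|y|<1\}$. Then
\[ T_\chi(y)^s\le C\sum_{i=1}^2\|T_{\chi_i}(\cdot,y)\|_{L^s}^s, \]
and integration over $y$ finishes the proof.
\end{proof}

\section{Numerically Trivial Foliations of Given Order}

\noindent We use the following results on compact K\"ahler manifolds.
\begin{itemize}
\item[(R1)] Every $T\in\alpha[-\delta\omega]$ is a weak limit of currents
$T_j\in\alpha[-(\delta+\eta_j)\omega]$, $\eta_j\downarrow0$, with analytic
singularities, with Lelong numbers at most those of $T$, and with
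$T_{j,ac}\to T_{ac}$ a.e. For fixed $\delta$ the integrals
$\int(T_{ac}+\delta\omega)^p\wedge\omega^{n-p}$ are bounded independently of $T$
\cite{Dem92}, \cite[\S2]{Bou02}.
\item[(R2)] A closed positive current in a K\"ahler class is a weak limit of
K\"ahler forms in that class \cite{BK07}.
\item[(R3)] The negative part $N(\alpha)$ of the divisorial Zariski
decomposition is an effective real divisor with $T\ge[N(\alpha)]$ for all closed
positive $T\in\alpha$. For $\delta>0$, a current with minimal singularities in
$\alpha[-\delta\omega]$ has divisorial part at most $N(\alpha)$
\cite[\S3]{Bou04}.
\item[(R4)] Every K\"ahler class contains a K\"ahler form whose volume form is
proportional to a prescribed smooth one \cite{Yau78}.
\end{itemize}

\noindent The sets $\cK(\eps,\delta)$ increase with $\delta$. Each member is
dominated by a closed positive current in $\alpha+(\eps+\delta)\omega$, so the
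masses are bounded for $\eps,\delta\le1$. This domination also justifies the
remark after Def.~\ref{order}, since a nef class is a model of itself. Models
can be pulled back to higher modifications, so any two of them may be placed on
the same $X'$. Put
\[ I_p(\delta)=\sup\{\beta^p\cdot\mu^*\omega^{n-p}:
   (\mu,\beta)\text{ a $\delta$-model}\}. \]

\begin{lem}\label{models}
\begin{itemize}
\item[(a)] If $T\in\alpha[-\delta\omega]$ has analytic singularities, then
$T_{ac}+\delta\omega=\mu_*B$ for a smooth closed form $B\ge0$ whose class is a
$\delta$-model.
\item[(b)] For a $\delta$-model $(\mu,\beta)$ there is a K\"ahler class $\gamma$
such that $\beta+\eta\gamma$ is a $2\delta$-model for $0<\eta\le\delta$.
\item[(c)] For a $\delta$-model and a smooth closed strongly positive
$(n-p,n-p)$-form $u$,
\[ \beta^p\cdot\mu^*u\le\sup_T\int_X(T_{ac}+3\delta\omega)^p\wedge u, \]
where $T\in\alpha[-3\delta\omega]$ has analytic singularities.
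\end{itemize}
In particular $I_p(\delta)$ is finite, and $\nu(\alpha)$ is the largest $p$ with
$\lim_{\delta\downarrow0}I_p(\delta)>0$.
\end{lem}

\begin{proof}
For (a) resolve the singularities of $T$. For (b) choose $\gamma$ with
$\mu^*\omega-\gamma$ pseudo-effective, which is possible as $\mu^*\omega$ is big.
For (c) take a K\"ahler form $B\in\beta+\delta\gamma$. Some
$T\in\alpha[-2\delta\omega]$ satisfies $T_{ac}+2\delta\omega\ge\mu_*B$. Apply
(R1) to $T$ and use Fatou's lemma.
\end{proof}

\begin{thm}[Key Lemma]\label{key}
If $\cF$ and $\cG$ are numerically trivial of order $t$, so is $\cF\sqcup\cG$.
If $g:\widehat X\to X$ is a modification and $\widehat\omega$ a K\"ahler form on
the manifold $\widehat X$, then $\cF$ has order $t$ for $(\alpha,\omega)$ iff
its pull back has order $t$ for $(g^*\alpha,\widehat\omega)$.
\end{thm}

\begin{proof}
By H\"older's inequality the exponent $s$ in Def.~\ref{order} may be decreased.
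So the first claim follows from Prop.~\ref{union}.

For the second choose $C$ such that $C\widehat\omega-g^*\omega$ and
$Cg^*\omega-\widehat\omega$ are pseudo-effective. On a common modification, a
$\delta$-model for either pair is a $C\delta$-model for the other. Adding $\eps$
times a positive current in one of the two classes above, we see that where $g$
is an isomorphism, each member of $\cK(\eps,\delta)$ for either pair is dominated
by a member of $\cK(C\eps,C\delta)$ for the other. Now use
Lemma~\ref{plaque}(a), (c).
\end{proof}

\noindent The zero foliation has every order. So there is a foliation $\cF_t$ of
order $t$ and maximal rank, and by the Key Lemma it contains all the others. This
proves Theorem~\ref{main} up to the first inequality. Before turning to it, we
compare our condition with Eckl's.

\begin{lem}\label{compare}
Let $V\subset X-\Sing\cF$ be open. Each of these statements implies the next:
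\begin{itemize}
\item[(i)] every weak limit of currents $\Theta_j\in\cK(0,\delta_j)$ with
$\delta_j\to0$ is invariant on $V$;
\item[(ii)] $(NT)_u$ holds for $p=1$ and all test forms supported in $V$;
\item[(iii)] $T-[N(\alpha)]$ is invariant on $V$ for every closed positive
$T\in\alpha$.
\end{itemize}
If $\cF$ is numerically trivial of some order, all three hold on the complement
of a proper analytic subset.
\end{lem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $T_j\in\alpha[-\delta_j\omega]$ have analytic
singularities, $\delta_j\to0$. Then $\Theta_j=T_{j,ac}+\delta_j\omega$ lies in
$\cK(0,\delta_j)$. By (i) and weak compactness, the diagonal coefficients of
$\Theta_j$ in the directions $z_i$ tend to $0$ in $L^1_{loc}$ on each flow box in
$V$. The other diagonal coefficients are bounded in $L^1_{loc}$. Only
coefficients with an index $z_i$ or $\bar z_i$ occur in $\Theta_j\wedge u$, so
the Cauchy--Schwarz inequality gives (ii).

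(ii)$\Rightarrow$(iii). Write $T=\vartheta+dd^c\varphi$ with $\vartheta$ smooth.
Let $\vartheta+dd^c\psi_j$ have minimal singularities in $\alpha[-\omega/j]$,
with $\psi_j\le-j$. Then $\max(\varphi,\psi_j)\to\varphi$ in $L^1$. Applying (R1)
to these maxima and using (R3), we get $T_j\in\alpha[-2\omega/j]$ with analytic
singularities such that $T_j\to T$ and $T_j\le T_{j,ac}+[N(\alpha)]$. For a
positive test form $u$ supported in $V$,
\[ 0\le\int(T-[N(\alpha)])\wedge u\le
   \lim_j\int(T_{j,ac}+2\omega/j)\wedge u=0. \]
Take $u=\chi\,(dd^c|z|^2)^{k-1}\wedge(dd^c|w|^2)^q$.

Finally let $\cF$ have order $t$, and let $\Theta$ be a limit as in (i). Since
$\Theta_j+\eps\omega\in\cK(\eps,\delta_j)$, Lemma~\ref{plaque} gives
$\|\Theta\|_{\chi,s}=O(\eps^t)$ for the cut-offs of Def.~\ref{order}. Hence
$\Theta_\chi=0$.
\end{proof}

\begin{lem}\label{yau}
There is $c>0$ such that for all $0<\eps,\delta\le1$ some
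$\Omega\in\cK(\eps,\delta)$ has $L^1$ coefficients and satisfies
$\Omega^n\ge c\,\eps^{n-\nu(\alpha)}\omega^n$ almost everywhere.
\end{lem}

\begin{proof}
Put $\nu=\nu(\alpha)$. By Lemma~\ref{models} there is a $\delta$-model with
$\beta$ K\"ahler and $\beta^\nu\cdot\mu^*\omega^{n-\nu}\ge c_0$, where $c_0>0$ is
independent of $\delta$. The K\"ahler class $\beta+\eps\mu^*\omega$ has volume at
least $c_0\eps^{n-\nu}$. Choose a smooth volume form $\ge\mu^*\omega^n$ of total
mass $2\int_X\omega^n$, apply (R4), and take the direct image.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Fix an integer $l\ge1$. Choose a point outside the exceptional sets of
$\cF_{1/l}\supset\cF_{2/l}\supset\dots\supset\cF_1$, and near it a holomorphic
frame $v_1,\dots,v_n$ of $T_X$ adapted to this flag. Let $\tau_a$ be the largest
$i/l$ with $v_a\in\cF_{i/l}$, and $\tau_a=0$ if there is none. Then
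\[ \sum_{a=1}^n\tau_a=\frac1l\sum_{i=1}^l\rk\cF_{i/l}. \]
Given a small $\eps$, choose $\delta$ sufficiently small and $\Omega$ as in
Lemma~\ref{yau}. By Lemma~\ref{plaque}(a), and by the bound on the mass if
$\tau_a=0$,
\[ \sum_a\int_V\big(\eps^{-\tau_a}\Omega(v_a,\bar v_a)\big)^s\,d\lambda\le C, \]
where the neighborhood $V$, the exponent $s$ and $C$ do not depend on $\eps$. So
on a set of positive measure $\Omega(v_a,\bar v_a)\le C\eps^{\tau_a}$ for all
$a$. The determinant of a positive matrix is at most the product of its diagonal
entries, whence $c\,\eps^{n-\nu(\alpha)}\le C\eps^{\sum\tau_a}$. Letting
$\eps\to0$ gives $\sum\tau_a\le n-\nu(\alpha)$. Letting $l\to\infty$ gives
$\int_0^1\rk\cF_t\,dt\le n-\nu(\alpha)$.
\end{proof}

\noindent Since $\nu(\alpha)$ is an integer, a foliation of rank $k\ge1$ has
codimension at least $\nu(\alpha)$ as soon as its order exceeds $1-1/k$. For
$k=2$ the next example shows that this is optimal. It quantifies the rigidity
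found in \cite[Ex.~1.7]{DPS94}.

\begin{ex}\label{serre}
Let a lattice $\Lambda\subset\mathbb{C}$ act on $\mathbb{C}\times\mathbb{P}^1$ by
$l\cdot(a,b)=(a+l,b+\bar l)$. The quotient $X$ is Serre's ruled surface. The curve
$\Gamma=\{b=\infty\}$ has trivial normal bundle, so its class $\alpha$ is nef
with $\nu(\alpha)=1$. We claim that
\[ \cF_t=T_X\ \text{ for } t\le\tfrac12,\qquad \cF_t=0\ \text{ for }t>\tfrac12. \]

On $X-\Gamma$ put $\zeta=b-\bar a$, $r=\sqrt{1+|\zeta|^2}$ and
$\psi=\log(1+\eta r)$, with $\eta>0$. Write $\psi=F(|\zeta|)$. Then
\[ A:=\frac{F'}{|\zeta|}=\frac{\eta}{r(1+\eta r)},\qquad
   B:=F''\ge-\frac{\eta^2}{(1+\eta r)^2},\qquad
   A+B\ge\frac{\eta}{r(1+\eta r)^2}. \]
We have $\psi_{a\bar a}=\psi_{b\bar b}=(A+B)/4$ and $|\psi_{b\bar a}|=|A-B|/4$. So
the Levi matrix of $\psi+\eta^2|a|^2$ has positive diagonal and determinant
$(AB+\eta^2(A+B))/4\ge0$. The current
\[ S_\eta=[\Gamma]+dd^c\psi+\eta^2dd^c|a|^2,\qquad
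   dd^c=\tfrac i\pi\partial\bar\partial, \]
has locally bounded potentials, hence is positive on all of $X$. Its class is
$\alpha+O(\eta^2)$. On a compact set $K\subset X-\Gamma$ we have
$\psi=\eta r+O(\eta^2)$ in $C^2$, and $r$ is strictly plurisubharmonic. Thus
$S_\eta\ge c_K\eta\,\omega$ on $K$ for small $\eta$. Take $\eta=\sqrt\eps$. As
$\alpha^2=0$, every K\"ahler form $\Omega\in\alpha+\eps\omega$ satisfies
\[ c_K\sqrt\eps\int_K\Omega\wedge\omega\le\int_XS_\eta\wedge\Omega=O(\eps). \]
By (R2), $T_X$ has order $1/2$. The inequality of Theorem~\ref{main} now forces
$\cF_t=0$ for $t>1/2$.

It follows that all limits in Lemma~\ref{compare}(i) are multiples of $[\Gamma]$.
The forms $db$ and $db+da$ define two regular foliations with $\Gamma$ as a leaf.
By Lemma~\ref{compare} both are numerically trivial in Eckl's sense. Their union
$T_X$ is not, because $\omega$ is a test form for it and
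$\int(T+\eps\omega)\wedge\omega\ge\alpha\cdot\omega>0$ for smooth
$T\in\alpha[-\eps\omega]$. So \cite[Thm.~2.5]{Eck05} does not hold as stated.
Neither does the estimate near analytic subsets \cite[Thm.~2.6]{Eck05} on which
it rests.
\end{ex}

\section{The Transversality Lemma and its Converse}

\noindent Eckl's Transversality Lemma \cite[Thm.~3.1]{Eck05} assumes, for each box
$U$ of a covering, currents in $\alpha[-\eps\omega]$ with a uniform lower bound in
the transversal directions of $U$. Taking weak limits and a countable convex
combination gives a transversal current with constant forms $S$. The
integrability of $(\det S)^{-\sigma}$ is weaker, and it turns out to be necessary
as well. The following statement includes Theorem~\ref{equality}.

\begin{thm}\label{transversal}
Let $\cF$ have codimension $q=\nu(\alpha)$ and rank $k$. Then $\cF=\cF_1$ iff
$\alpha$ contains a closed positive current transversal to $\cF$. In this case
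the statements of Lemma~\ref{compare} hold on all of $X-\Sing\cF$, and $\cF$
contains every foliation which is numerically trivial of some order or satisfies
$(NT)_u$ for $p=1$.
\end{thm}

\begin{proof}
\emph{Sufficiency.} Let $T\in\alpha$ be transversal. By Theorem~\ref{main} it is
enough to show that $\cF$ has order $1$, and we may assume $k\ge1$. Let $\chi$ be
a cut-off in a flow box on which $T_{ac}\ge\pr^*S$, with $S$ measurable and
semipositive. We claim that for $\eps\ge0$ and all $\Theta\in\cK(\eps,\delta)$,
\begin{equation}\label{weighted}
 \int\Theta_\chi\det S\,d\lambda\le
 C\big(I_{q+1}(2\delta)+\eps I_q(2\delta)\big).
\end{equation}
By Lemma~\ref{models}(b) and (R2), $\Theta$ is a weak limit of direct images of
K\"ahler forms in classes $\beta+\eps\mu^*\omega$, where $\beta$ is a
$2\delta$-model. By Lemma~\ref{plaque}(b) and Fatou's lemma we may assume that
$\Theta$ is such an image. Choose $T_j\in\alpha[-\delta\omega]$ with analytic
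singularities and $T_{j,ac}\to T_{ac}$ a.e. Let $\beta_j$ be the models given by
Lemma~\ref{models}(a). Computing on common modifications and omitting pull backs,
we get
\begin{align*}
 c\int\Theta_\chi\det S\,d\lambda
 &\le\int_XT_{ac}^q\wedge\Theta\wedge\omega^{k-1}
  \le\liminf_j\int_X(T_{j,ac}+\delta\omega)^q\wedge\Theta\wedge\omega^{k-1}\\
 &=\liminf_j\ \beta_j^q\cdot(\beta+\eps\omega)\cdot\omega^{k-1}.
\end{align*}
Since $(\beta_j+\beta)/2$ is a $2\delta$-model and all classes are nef,
$\beta_j^q\cdot\beta\cdot\omega^{k-1}\le2^{q+1}I_{q+1}(2\delta)$. This proves
\eqref{weighted}.

As $q=\nu(\alpha)$, we have $I_{q+1}(2\delta)\to0$ for $\delta\to0$. If
$(\det S)^{-\sigma}$ is integrable, put $s=\sigma/(1+\sigma)$. H\"older's
inequality gives
\[ \int\Theta_\chi^s\le\Big(\int\Theta_\chi\det S\Big)^s
   \Big(\int(\det S)^{-\sigma}\Big)^{1-s}. \]
Hence $\cF$ has order $1$.

\emph{The additional claims.} By Lemma~\ref{compare}, $T$ is invariant outside a
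proper analytic subset $Z$. Let $U$ be any flow box. On $U-Z$ the form $T_{ac}$
depends locally only on $w$, and almost every plaque stays connected when $Z$ is
removed. Thus $T_{ac}=\pr^*S$ on the whole of $U$, and $S$ is positive definite
a.e. by transversality. Apply \eqref{weighted} with $\eps=0$. By Fatou's lemma,
every limit $\Theta$ in Lemma~\ref{compare}(i) satisfies
$\int\Theta_\chi\det S=0$ for all $\chi$ supported in $U$. So $\Theta$ is
invariant on $X-\Sing\cF$.

If another foliation has some order, or satisfies $(NT)_u$ for $p=1$, then by
Lemma~\ref{compare} it lies a.e. in the kernel of $T_{ac}$. This kernel is $\cF$.

\emph{Necessity.} Let $\cF=\cF_1$. Choose countably many pairs $(\chi_i,s_i)$ as
in Def.~\ref{order} such that the sets $\{\chi_i>0\}$ cover the complement of a
proper analytic subset $Z$. Put $\eps_j=1/j$. There are constants $C_i$ and
numbers $0<\delta_j\le\eps_j$ with
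\[ \|\Theta\|_{\chi_i,s_i}\le C_i\eps_j\qquad
   \text{for } i\le j,\ \Theta\in\cK(\eps_j,\delta_j). \]
Take $\Omega_j\in\cK(\eps_j,\delta_j)$ as in Lemma~\ref{yau}, and closed currents
$T_j\ge\Omega_j$ in $\alpha+(\eps_j+\delta_j)\omega$. Along a subsequence the
$T_j$ converge to a closed positive current $T\in\alpha$. By
Lemma~\ref{compare} we may enlarge $Z$ so that $T$ is invariant on $X-Z$.

Fix $x\notin Z$ and $i$ with $\chi_i(x)>0$. In this flow box let $g_j$ be the
trace of the $z$-block of $\Omega_j$, and let $G_j$ be its $w$-block. The
determinant of a positive matrix is at most the product of the determinants of
its diagonal blocks. Hence on a neighborhood $V$ of $x$,
\[ c\,\eps_j^k\le g_j^k\det G_j. \]
Put $\sigma=s_i/k$ and $h(G)=(\det G)^{-\sigma}$. By Lemma~\ref{plaque}(a),
\[ \int_Vh(G_j)\,d\lambda\le C\int_V(g_j/\eps_j)^{s_i}\,d\lambda\le C
   \qquad(j\ge i). \]
If $k=0$, then $\det G_j\ge c$, and the left side is bounded with $\sigma=1$.

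On semipositive matrices $h$ is convex, decreasing and continuous with values in
$(0,\infty]$. Let $G$ be the $w$-block of $T$, a matrix of measures, and let
$\rho_\eta$ be standard smoothing kernels. Since $T_j\ge\Omega_j$ and $T_j\to T$,
Jensen's inequality gives
\[ h(G*\rho_\eta)\le\liminf_jh(G_j*\rho_\eta)\le\liminf_jh(G_j)*\rho_\eta. \]
By Fatou's lemma the integral of $h(G*\rho_\eta)$ over a smaller neighborhood of
$x$ is bounded independently of $\eta$. Since $G*\rho_\eta\to G_{ac}$ a.e., the
function $h(G_{ac})$ is integrable near $x$. By invariance $T_{ac}=\pr^*S$ near
$x$, where $S$ has matrix $G_{ac}$. So $T$ is transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abundant}]
Put $q=\nu(L)$ and $k=n-q$. We write line bundles additively.

(ii)$\Rightarrow$(i). Let the sections $s_i$ of $m(L+P)$ define the Iitaka
fibration. Outside the base locus, the current
$\frac1{2m}dd^c\log\sum|s_i|^2\in c_1(L)$ is a multiple of the pull back of the
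Fubini--Study form. It is therefore transversal to the induced foliation, which
has codimension $q$. Apply Theorem~\ref{transversal}.

(i)$\Rightarrow$(ii). Stein factorization, flattening and resolution
(cf.~\cite[\S1]{Cam04}) give a modification $\mu:X'\to X$ and a surjective
holomorphic map $f:X'\to Y$ of compact K\"ahler manifolds, with connected fibers,
which induces the foliation. We can arrange that every prime divisor $E$ with
$\codim f(E)\ge2$ is $\mu$-exceptional. By Theorem~\ref{key} the foliation of $f$
is $\cF_1(\mu^*c_1(L))$. Let $T\in\mu^*c_1(L)$ be transversal to it, put
$N=N(\mu^*c_1(L))$, and let $Y^0$ be the set of regular values of $f$.

By Theorem~\ref{transversal} and the connectedness of the fibers,
$T-[N]=f^*S^0$ over $Y^0$. For a K\"ahler form $\omega'$ on $X'$, the current
$S^0$ is a constant multiple of $f_*((T-[N])\wedge\omega'^k)$ on $Y^0$, so it has
finite mass. By the Skoda--El Mir theorem its extension $S$ by zero is closed.
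Transversality gives $\int_YS_{ac}^q>0$. A class on a compact K\"ahler manifold
containing such a positive current is big \cite[\S4]{Bou02}.

The current $T-f^*S$ is closed, of order zero and supported on a proper analytic
subset. Hence it is a real divisor $\sum e_iE_i$, with $e_i\ne0$. We claim that
$e_i>0$ if $E_i$ is not $\mu$-exceptional. If $E_i$ meets $f^{-1}(Y^0)$, then $e_i$
is a coefficient of $N$. Otherwise $f(E_i)$ is a divisor in $Y-Y^0$, along which
$S$ has generic Lelong number zero. The Lelong number of $f^*S$ at a point
vanishes if that of $S$ vanishes at its image \cite{Fav99}. So $e_i$ is the
generic Lelong number of $T$ along $E_i$, and the claim follows.

The equation
\[ \mu^*c_1(L)=f^*b+\sum e_i'\{E_i\},\qquad b\in H^2(Y,\mathbb{R}),\
   e_i'\in\mathbb{R}, \]
defines a rational affine space containing $(\{S\},(e_i))$. Every solution has
$b$ of type $(1,1)$, because $f^*$ is injective and preserves types. Choose a
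nearby rational solution. Then $b=c_1(B)$ for a big $\mathbb{Q}$-line bundle $B$,
and $e_i'$ has the sign of $e_i$. Since $\Pic^0(X')=\mu^*\Pic^0(X)$ is divisible,
there is $P\in\Pic^0(X)$ with
\begin{equation}\label{descent}
 \mu^*(L+P)\sim_{\mathbb{Q}}f^*B+\sum e_i'E_i.
\end{equation}
Adding an effective exceptional divisor to the left side does not change its
Iitaka dimension. Thus $\kappa(L+P)\ge\kappa(B)=q$, which is (ii).

Finally suppose that $\kappa(L)\ge0$. Choose $m$ and divisors $D\in|m\mu^*L|$,
$D'\in|m\mu^*(L+P)|$. By Theorem~\ref{transversal}, $D-mN$ and $D'-mN$ are
invariant, so none of their components dominates $Y$. Hence $m\mu^*P$ is trivial
on a general fiber $F$, and its unitary character is trivial on
$H_1(F,\mathbb{Z})$.

The map $H_1(X',\mathbb{Z})\to H_1(Y,\mathbb{Z})$ is onto, and the image of
$H_1(F,\mathbb{Z})$ has finite index in its kernel. Indeed, a holomorphic
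$1$-form $\tau$ vanishing on $F$ vanishes on all smooth fibers, so it is the pull
back of a multiple of the holomorphic form $f_*(\tau\wedge\omega'^k)$. It follows
that a multiple of $\mu^*P$ is the pull back of a flat line bundle on $Y$.
Changing $B$ within its numerical class, we can remove $P$ from \eqref{descent}.
Therefore $\kappa(L)=q$.
\end{proof}

\section{Fibrations and other numerical dimensions}

\noindent For a holomorphic fibration, Eckl's condition already implies the
optimal rate. So in this case his question has a positive answer in its original
form, up to the unavoidable twist.

\begin{prop}\label{fibration}
Let $f:X\to Y$ be a holomorphic map with connected fibers onto a compact complex
manifold. If its foliation satisfies $(NT)_u$ for $p=1$, it is numerically
trivial of order $1$. If moreover $\alpha=c_1(L)$ and $\dim Y=\nu(L)$, then
$L\otimes P$ is abundant for some $P\in\Pic^0(X)$, and $P$ can be taken trivial
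if $\kappa(L)\ge0$.
\end{prop}

\begin{proof}
Assume that the fibers have dimension $k\ge1$. Let $\tau\ge0$ be a smooth form of
top degree on $Y$ supported among the regular values. Then
$u=f^*\tau\wedge\omega^{k-1}$ is a closed positive test form. If
$\Theta\in\cK(\eps,\delta)$ comes from $(\mu,\beta)$, and $\chi$ is supported where
$f^*\tau\ne0$, then
\[ c\,\|\Theta\|_{\chi,1}\le\int\Theta\wedge u
   =\beta\cdot\mu^*u+\eps\int\omega\wedge u. \]
By Lemma~\ref{models}(c) and $(NT)_u$, the first summand tends to $0$ uniformly
as $\delta\to0$. So the foliation has order $1$. If its codimension is $\nu(L)$,
it equals $\cF_1$ by Theorem~\ref{main}, and Theorem~\ref{abundant} applies.
\end{proof}

\noindent The estimates of Section~1 apply to any family of closed positive
currents. Replace the condition of Def.~\ref{order} by
\[ \sup\{\|T\|_{\chi,s}:\ T\in\alpha+\eps\omega\text{ closed and positive}\}
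   =O(\eps^t). \]
By Prop.~\ref{union} there is again a greatest foliation $\cG_t$ satisfying it.
We have $\cG_t\subset\cF_t$, with equality if $\alpha$ is nef. These foliations
control
\[ \nu_{\vol}(\alpha)=\inf\{a\in\mathbb{R}:
   \vol(\alpha+\eps\omega)=O(\eps^{n-a})\}, \]
and also Nakayama's dimensions $\kappa_\sigma$ and $\kappa_\nu$ \cite{Nak04}. For
divisors on projective manifolds
$\nu\le\kappa_\sigma\le\nu_{\vol}\le\kappa_\nu$ \cite[Prop.~3.1]{CP21}, and each
inequality can be strict for real divisors \cite{Les22,CP21}.

\begin{thm}\label{variant}
We have $\nu_{\vol}(\alpha)\le\int_0^1\codim\cG_t\,dt$. If $X$ is projective and
$\alpha$ is the class of a real divisor $D$, then also
$\kappa_\nu(D)\le\codim\cG_1$.
\end{thm}

\begin{proof}
By Fujita approximation \cite{Bou02}, on some modification the class
$\alpha+\eps\omega$ is the sum of an effective real divisor and a K\"ahler class
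of volume at least $\frac12\vol(\alpha+\eps\omega)$. As in Lemma~\ref{yau} we get
a closed positive current $\Omega$ with $L^1$ coefficients, dominated by a
current in $\alpha+\eps\omega$, such that
$\Omega^n\ge c\vol(\alpha+\eps\omega)\,\omega^n$. The proof of
Theorem~\ref{main} now gives $\vol(\alpha+\eps\omega)=O(\eps^{r})$ with
$r=\frac1l\sum_i\rk\cG_{i/l}$, for every $l$. This proves the first claim.

For the second let $q=\codim\cG_1<n$. Choose a point $x$ and a pair $(\chi,s)$ at
$x$ for which the above estimate holds with $t=1$. Let $W\subset X$ be a smooth
subvariety of dimension $q$ meeting the leaf transversally at $x$. Let $\mu$ be
its blow-up, with exceptional divisor $E$, and let $A$ be ample on the blow-up. By
the definition of $\kappa_\nu$, if $\kappa_\nu(D)>q$ then $a\mu^*D-bE+A$ is
pseudo-effective for pairs $(a,b)$ with both entries arbitrarily large.

Fix $C_0$ with $C_0\mu^*\omega-\{A\}$ pseudo-effective. Each such pair yields a
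closed positive current $T\in\alpha+(C_0/a)\omega$ with Lelong numbers at least
$b/a$ along $W$. Every plaque near $x$ meets $W$ close to $x$, and Lelong numbers
do not decrease under restriction. Hence $T_\chi\ge c\,b/a$ almost everywhere on
a fixed open set. Since $\|T\|_{\chi,s}=O(1/a)$, this bounds $b$, a contradiction.
\end{proof}

\noindent Three questions remain open here. We do not know whether $\cF_1$ always
satisfies Eckl's conditions on all of $X-\Sing\cF_1$. We do not know whether the
forms $S$ in Theorem~\ref{equality} can be chosen uniformly positive. Finally,
for rank $k\ge3$ we do not know whether any order $t>1/2$, rather than
$t>1-1/k$, already forces the codimension to be at least $\nu(\alpha)$.

\end{document}
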